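\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cli}{\cC^{\textit{li}}}
\newcommand{\et}{\quad\text{and}\quad}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\un}{\mathbf{n}}
\newcommand{\ur}{\mathbf{r}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}
\newcommand{\by}{\bar{\mathbf{y}}}
\newcommand{\uxi}{\underline{\xi}}
\newcommand{\uXi}{\underline{\Xi}}

\numberwithin{equation}{section}

\begin{document}

\title[Points with large uniform exponent on conics]
{Real points with large uniform exponent on conics}
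\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a real conic defined over $\bQ$, consider the points whose coordinates, together with $1$, are linearly independent over $\bQ$. Roy proved that their largest uniform exponent of rational approximation is $1/\gamma\cong 0.618$, where $\gamma$ is the golden ratio, and that only countably many of them have exponent above $1/\gamma-\epsilon$, with $\epsilon=0.005$. We show that one can take $\epsilon=0.01$ but not $\epsilon=0.033$. More precisely, each point of exponent at least $0.608$ comes from a recurrence of Fibonacci type, while continuum many points have exponent $(5+3\sqrt5)/20\cong 0.5854$. This goes beyond the value $0.5810$ which Sturmian continued fractions give for the parabola. We also prove that, on each conic, the set of exponents is dense in $[1/2,1/\gamma]$ and is uncountable in every subinterval of $[1/2,(5+3\sqrt5)/20]$.
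\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For a point $\uxi=(\xi_1,\xi_2)$ of $\bR^2$, let $\lambda(\uxi)$ be the supremum of the real numbers $\lambda$ such that, for every large enough $X$, some non-zero $\ux=(x_0,x_1,x_2)\in\bZ^3$ satisfies
\[
 |x_0|\le X, \quad \max\{|x_0\xi_1-x_1|,\,|x_0\xi_2-x_2|\}\le X^{-\lambda}.
\]
This is the \emph{uniform exponent of approximation} to $\uxi$, often written $\hat\lambda(\uxi)$. Dirichlet's box principle gives $\lambda(\uxi)\ge 1/2$. By a \emph{conic} we mean a closed algebraic subset $\cC$ of $\bR^2$ of dimension $1$ and degree $2$ which is defined and irreducible over $\bQ$. We write $\Cli$ for the set of $\uxi\in\cC$ with $1,\xi_1,\xi_2$ linearly independent over $\bQ$. The set of values of $\lambda$ on $\Cli$ is the \emph{spectrum} of $\cC$.

Let $\gamma=(1+\sqrt5)/2$. For the parabola $x_2=x_1^2$, H.~Davenport and W.~M.~Schmidt \cite{DS} proved that the spectrum is bounded above by $1/\gamma$, and D.~Roy \cite{RcubicI} showed that it contains $1/\gamma$. In \cite{Rconic}, Roy extended both facts to all conics. He also proved that, for some $\epsilon>0$, the points of $\Cli$ with $\lambda(\uxi)>1/\gamma-\epsilon$ form a countable set. He obtained $\epsilon=0.005$ and suggested that the best value should be much larger. For the parabola, the countability was first observed by S.~Fischler, and D.~Zelo \cite{Z} had found $\epsilon=0.00348$. Later, A.~Po\"els and Roy \cite{PR} extended it to quadratic hypersurfaces, and Po\"els \cite{P2} described the corresponding points of the parabola. Neither of these two statements specifies $\epsilon$.

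In the opposite direction, the results that we know of concern the parabola. Its spectrum is dense in $[1/2,1/\gamma]$ by \cite{Rexp}. Y.~Bugeaud and M.~Laurent \cite{BL} computed the exponents of Sturmian continued fractions. Combined with work of J.~Cassaigne \cite{C}, their formula gives uncountably many exponents just below a constant $0.5810\dots$, but only countably many above it (see \cite[\S8]{BL}). The two constructions are unified in \cite{P1,P2}.

The next result improves on both sides, for all conics. Put
\[
 \lambda_*=\frac{1}{1+3\gamma^{-3}}=\frac{5+3\sqrt5}{20}=0.58541\dots
\]

\begin{theorem}
\label{intro:thm}
Let $\cC$ be a conic. The points $\uxi\in\Cli$ with $\lambda(\uxi)\ge 0.608$ form a countable set, while those with $\lambda(\uxi)=\lambda_*$ form a set with the cardinality of the continuum. Moreover, the spectrum of $\cC$ is dense in $[1/2,1/\gamma]$, and it has continuum many elements in each non-empty open subinterval of $[1/2,\lambda_*]$.
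\end{theorem}

So, for each conic, the best $\epsilon$ in Roy's theorem satisfies
\[
 0.01<\epsilon\le 1/\gamma-\lambda_*<0.0327 .
\]
We have not been able to determine its exact value. In particular, we do not know if the points with $\lambda(\uxi)>\lambda_*$ form a countable set.

This paper is organized as follows. Section \ref{sec:proj} contains a more precise statement in projective form, with some basic estimates. Section \ref{sec:i} proves the countability. It uses the auxiliary point of \cite[\S4]{Rconic}, but compares it with the planes spanned by the minimal points. We show that the expected recurrence holds infinitely often, and then that it propagates from each index to the next. In Section \ref{sec:ii}, we modify this recurrence on a sparse set of indices. Recurrences with a variable index go back to Fischler \cite{F}. The new ingredient is a congruence which creates additional good approximations at the modified indices. Section \ref{sec:iii} deals with the spectrum. There we lower the exponent by letting the quadratic form grow along the sequence, an idea taken from \cite{Rexp}.

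\section{The main result in projective form}
\label{sec:proj}

Let $\varphi\in\bZ[x_0,x_1,x_2]$ be a quadratic form, irreducible over $\bQ$, whose zero set $\cC$ in $\bP^2(\bR)$ has at least two points. Let $\Cli$ be the set of points of $\cC$ with $\bQ$-linearly independent homogeneous coordinates. For $\Xi=(1:\xi_1:\xi_2)\in\Cli$, put $\lambda(\Xi)=\lambda(\xi_1,\xi_2)$. Let $\Phi$ be the symmetric bilinear form with $\Phi(\ux,\ux)=2\varphi(\ux)$. As in \cite[Lemma 4.1]{Rconic}, we define
\[
 \psi(\ux,\uy)=\Phi(\ux,\uy)\ux-\varphi(\ux)\uy,
\]
and a direct computation gives
\begin{equation}
\label{eq:psi}
 \varphi(\psi(\ux,\uy))=\varphi(\ux)^2\varphi(\uy)
 \et
 \psi(\ux,\psi(\ux,\uy))=\varphi(\ux)^2\uy .
\end{equation}
Theorem \ref{intro:thm} follows from the next result, applied to the projective closure of the conic.

\begin{theorem}
\label{proj:thm}
Let $\varphi$ and $\cC$ be as above.
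\begin{enumerate}
\item[(i)] Each $\Xi\in\Cli$ with $\lambda(\Xi)\ge0.608$ is the limit in $\bP^2(\bR)$ of a sequence of primitive points $\uy_k\in\bZ^3$ such that $\uy_{k+1}$ is a rational multiple of $\psi(\uy_k,\uy_{k-2})$ for all large $k$. In particular, these points $\Xi$ form a countable set.
\item[(ii)] There are continuum many $\Xi\in\Cli$ with $\lambda(\Xi)=\lambda_*$.
\item[(iii)] The set $\{\lambda(\Xi)\,;\,\Xi\in\Cli\}$ is dense in $[1/2,1/\gamma]$ and has continuum many elements in each non-empty open subinterval of $[1/2,\lambda_*]$.
\end{enumerate}
\end{theorem}

We use two facts from \cite[\S2]{Rconic}. First, $\lambda$ is invariant under $\GL_3(\bQ)$, so the theorem is unaffected by a rational change of variables or a rescaling of $\varphi$. Second, these operations bring $\varphi$ either to $x_0x_2-x_1^2$, or to a form
\begin{equation}
\label{eq:diag}
 x_0^2-bx_1^2-cx_2^2
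\end{equation}
with at most one zero in $\bP^2(\bQ)$. Here $b>1$ is a square-free integer, and $c$ is either $0$ or a square-free integer $>1$. The form $x_0x_2-x_1^2$ is itself equivalent to \eqref{eq:diag} with $b=c=2$.

We write $\|\ \|$ for the maximum norm, $\langle\ ,\ \rangle$ for the scalar product and $\wedge$ for the cross product. Given a zero $\uXi=(1,\xi_1,\xi_2)$ of $\varphi$, we put $L(\ux)=\|\ux-x_0\uXi\|$. Expanding each point around the line $\bR\uXi$ gives the standard estimates
\begin{equation}
\label{eq:basic}
\begin{gathered}
 |\varphi(\ux)|\ll\|\ux\|L(\ux),\qquad
 |\Phi(\ux,\uy)|+\|\ux\wedge\uy\|\ll\|\ux\|L(\uy)+\|\uy\|L(\ux),\\
 |\det(\ux,\uy,\uz)|\ll \|\ux\|L(\uy)L(\uz)+\|\uy\|L(\ux)L(\uz)+\|\uz\|L(\ux)L(\uy).
\end{gathered}
\end{equation}
If $\langle\uy,\un\rangle=0$ and $y_0\neq0$, then $|\langle\uXi,\un\rangle|\ll\|\un\|L(\uy)/|y_0|$, and so
\begin{equation}
\label{eq:scalar}
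 |\langle\ux,\un\rangle|\ll\|\un\|\big(L(\ux)+\|\ux\|L(\uy)/|y_0|\big).
\end{equation}
The implied constants depend only on $\varphi$ and on an upper bound for $\|\uXi\|$.

A \emph{plane} means a two-dimensional subspace $V$ of $\bR^3$ defined over $\bQ$. Its \emph{height} $H(V)$ is the norm of a primitive integer normal vector. We have
\begin{equation}
\label{eq:height}
 H(V)\le\|\ux\wedge\uy\| \et \|\uz\|\le 2H(V)H(V')
\end{equation}
whenever $\ux,\uy$ are linearly independent integer points of $V$, and $\uz$ is a primitive point lying in two distinct planes $V$ and $V'$. For the second inequality, note that the cross product of the two normal vectors is a non-zero integer multiple of $\uz$.

\section{Proof of the first part of the main theorem}
\label{sec:i}

We may assume that $\varphi=x_0x_2-x_1^2$ or that $\varphi$ has at most one zero in $\bP^2(\bQ)$. Fix $\Xi=(1:\xi_1:\xi_2)\in\Cli$ with $\lambda(\Xi)\ge0.608$, and put
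\[
 g=1.551, \qquad \lambda=g/(1+g)<0.608 .
\]
Let $(\ux_i)_{i\ge1}$ be a sequence of minimal points for $\uXi=(1,\xi_1,\xi_2)$, as in \cite[\S3]{DS} or \cite[\S3]{Rconic}. These points are primitive, their first coordinates $X_i$ are positive and increasing, the numbers $L_i=L(\ux_i)$ decrease, and each non-zero $\ux\in\bZ^3$ with $|x_0|<X_{i+1}$ has $L(\ux)\ge L_i$. As $\lambda<\lambda(\Xi)$, we have $L_i\ll X_{i+1}^{-\lambda}$.

For large $i$, we have $\varphi(\ux_i)\neq0$. This needs a proof only for $\varphi=x_0x_2-x_1^2$, and we recall the argument of \cite{DS}. If $\varphi(\ux_i)=0$, then $\ux_i=(q^2,pq,p^2)$ for integers $p$ and $q>0$, with $|q\xi_1-p|\le L_i/q$. Writing $\ux_{i-1}=(x_0,x_1,x_2)$, we get, for $j=0,1$,
\[
 |qx_{j+1}-px_j|\le q|x_{j+1}-\xi_1x_j|+|q\xi_1-p|\,|x_j|\ll qL_{i-1}\ll X_i^{1/2-\lambda}.
\]
If $i$ is large, both integers vanish. Then $\ux_{i-1}$ is proportional to $\ux_i$, which is impossible.

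Since $\uXi$ lies in no plane, there are infinitely many indices $i$ for which $\ux_{i-1},\ux_i,\ux_{i+1}$ are linearly independent. Denote them by $i_1<i_2<\cdots$ and put $\uy_k=\ux_{i_k}$. The points $\ux_i$ with $i_k\le i\le i_{k+1}$ lie in the plane $V_k$ spanned by $\uy_k$ and $\uy_{k+1}$, and we have $V_{k-1}\cap V_k=\bR\uy_k$. Let $\un_k$ be a primitive normal vector to $V_k$, let $Y_k$ be the first coordinate of $\uy_k$, and set
\[
 h_k=\log Y_k,\qquad \ell_k=-\log L(\uy_k),\qquad v_k=\log H(V_k).
\]
We write $A\lesssim B$ when $A-B$ is bounded above by a constant independent of $k$.

\begin{lemma}
\label{i:lemma:basic}
We have
\begin{equation}
\label{i:eq:basic}
 gv_k\lesssim\ell_k\lesssim h_k\lesssim v_{k-1}+v_k
 \et
 \ell_k+v_k\lesssim h_{k+1}.
\end{equation}
Moreover $v_k$ tends to infinity, with
\begin{equation}
\label{i:eq:ratio}
 gv_k\lesssim v_{k+1}\lesssim v_k/(g-1),
\end{equation}
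and we have
\begin{equation}
\label{i:eq:wedge}
 \log\|\uy_k\wedge\uy_{k+1}\|\gtrsim h_{k+1}-\ell_k .
\end{equation}
Finally, each non-zero $\ux\in\bZ^3$ with $L(\ux)<L(\uy_k)$ satisfies $\log\|\ux\|\gtrsim(g+1)v_k$.
\end{lemma}

\begin{proof}
For $i=i_k$, we have
\[
 H(V_k)\le\|\ux_i\wedge\ux_{i+1}\|\ll X_{i+1}L_i\ll L_i^{1-1/\lambda}=L_i^{-1/g}.
\]
Thus $gv_k\lesssim\ell_k$ and $\ell_k+v_k\lesssim\log X_{i+1}\le h_{k+1}$. The last assertion follows too, because such a point $\ux$ has $|x_0|\ge X_{i+1}$. The remaining parts of \eqref{i:eq:basic} come from $1\le|\varphi(\uy_k)|\ll Y_kL(\uy_k)$ and from \eqref{eq:height}.

By \eqref{i:eq:basic}, both $(g+1)v_k$ and $gv_{k+1}$ are $\lesssim h_{k+1}\lesssim v_k+v_{k+1}$. This gives \eqref{i:eq:ratio} and, as $h_k\to\infty$, it shows that $v_k\to\infty$. It follows that $h_{k+1}-h_k\gtrsim gv_k-v_{k-1}$ tends to infinity. Then \eqref{i:eq:wedge} results from
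\[
 \|\uy_k\wedge\uy_{k+1}\|\ge L(Y_{k+1}\uy_k-Y_k\uy_{k+1})\ge(Y_{k+1}-Y_k)L(\uy_k).
 \qedhere
\]
\end{proof}

For large $k$, the point $\uw_k=\psi(\uy_k,\uy_{k+1})$ is a non-zero integer point of $V_k$. We put
\[
 u_k=2\ell_k-h_{k+1} \et s_k=2h_k-\ell_{k+1}.
\]
By \eqref{i:eq:basic} and \eqref{i:eq:ratio}, these numbers satisfy
\begin{align}
\label{i:eq:u}
 u_k&\gtrsim(2g-1)v_k-v_{k+1}\gtrsim0.287\,v_k,\\
\label{i:eq:s}
 s_k&\lesssim 2v_{k-1}+2v_k-gv_{k+1}.
\end{align}
As in \cite[Lemma 4.2]{Rconic}, we also have
\begin{equation}
\label{i:eq:w}
 \log L(\uw_k)\lesssim-u_k \et \log\|\uw_k\|\lesssim s_k .
\end{equation}
Indeed, the first estimate is immediate from \eqref{eq:basic}. With $\uy_j'=\uy_j-Y_j\uXi$, the first coordinate of $\uw_k$ is
\[
 Y_k^2\Phi(\uXi,\uy'_{k+1})+Y_k\Phi(\uy'_k,\uy'_{k+1})-Y_{k+1}\varphi(\uy'_k).
\]
Hence $1\le\|\uw_k\|\ll e^{s_k}+e^{-u_k}$, and the second estimate follows since $u_k\to\infty$.

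We say that $k$ is \emph{regular} if $\uw_k$ is a multiple of $\uy_{k-2}$. Our goal is to show that every large $k$ is regular.

\begin{lemma}
\label{i:lemma:plane}
For each large $k$, we have $\uw_k\in V_{k-3}$. For the indices $k$ which are not regular, we have
\begin{equation}
\label{i:eq:irreg}
 u_k\lesssim v_{k-2} \et v_{k+1}\gtrsim(2g-1)v_k-v_{k-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $j\in\{k-3,k-2\}$ and put $m_j=h_{j+1}+\ell_{j+1}-v_j$. Since $\un_j$ is orthogonal to $\uy_{j+1}$, the estimates \eqref{eq:scalar} and \eqref{i:eq:w} give
\begin{equation}
\label{i:eq:test}
 |\langle\uw_k,\un_j\rangle|\ll e^{v_j-u_k}+e^{s_k-m_j}.
\end{equation}
By \eqref{i:eq:basic}, we have both
\[
 m_j\gtrsim 2gv_{j+1}-v_j \et m_j\gtrsim\ell_{j+1}+\ell_j\gtrsim gv_{j+1}+gv_j.
\]
Eliminating $v_j$ and using \eqref{i:eq:ratio}, we obtain
\[
 m_j\gtrsim\frac{g(2g+1)}{g+1}\,v_{j+1}\gtrsim2.494\,v_{k-2}\gtrsim1.374\,v_{k-1}.
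\]
On the other hand, \eqref{i:eq:s} gives $s_k\lesssim2v_{k-1}-(g^2-2)v_k$. Therefore
\[
 s_k-m_j\lesssim0.626\,v_{k-1}-0.405\,v_k\lesssim-0.001\,v_k,
\]
and the second term in \eqref{i:eq:test} tends to $0$.

For $j=k-3$, the first term also tends to $0$, by \eqref{i:eq:u}, since $v_{k-3}\lesssim g^{-3}v_k\le0.269\,v_k$. So the integer $\langle\uw_k,\un_{k-3}\rangle$ vanishes for large $k$. If such a $k$ is not regular, then $\uw_k\notin V_{k-2}$, and \eqref{i:eq:test} with $j=k-2$ forces $u_k\lesssim v_{k-2}$. The last inequality then follows from \eqref{i:eq:u}.
\end{proof}

\begin{lemma}
\label{i:lemma:exist}
There are infinitely many regular indices.
\end{lemma}

\begin{proof}
Suppose the contrary. By \eqref{i:eq:ratio} and \eqref{i:eq:irreg}, the number $x=\liminf v_{k+1}/v_k$ satisfies $x\ge g$ and $x+x^{-2}\ge2.102$. The function $x+x^{-2}$ is increasing for $x\ge g$, so $x>1.789$. Thus $v_{k+1}\ge1.789\,v_k$ for all large $k$, and
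\[
 \ell_{k-3}\lesssim v_{k-4}+v_{k-3}\lesssim0.273\,v_k .
\]
By \eqref{i:eq:u} and \eqref{i:eq:w}, we deduce that $L(\uw_k)<L(\uy_{k-3})$ for large $k$. Lemma \ref{i:lemma:basic} then gives
\[
 s_k\gtrsim(g+1)v_{k-3}\gtrsim(g+1)(g-1)^3v_k\ge0.42\,v_k .
\]
However \eqref{i:eq:s} gives $s_k\lesssim(2/1.789+2-1.789\,g)v_k\le0.35\,v_k$, a contradiction.
\end{proof}

\begin{lemma}
\label{i:lemma:propagate}
If $k$ is large enough and $k-1$ is regular, then $k$ is regular.
\end{lemma}

\begin{proof}
Suppose that, for infinitely many $k$, the index $k-1$ is regular while $k$ is not. For those $k$, we estimate $\langle\uw_k,\un_{k-1}\rangle$ in two ways.

Write $\uy_k\wedge\uy_{k+1}=D\un_k$ with $D\in\bZ$. Since $\langle\uy_k,\un_{k-1}\rangle=0$, we have
\[
 D\,\un_{k-1}\wedge\un_k=\langle\uy_{k+1},\un_{k-1}\rangle\uy_k .
\]
As $\uy_k$ is primitive, $\langle\uy_{k+1},\un_{k-1}\rangle$ is a non-zero multiple of $D$. The same is then true of $\langle\uw_k,\un_{k-1}\rangle=-\varphi(\uy_k)\langle\uy_{k+1},\un_{k-1}\rangle$. By \eqref{i:eq:wedge}, this yields
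\begin{equation}
\label{i:eq:lower}
 \log|\langle\uw_k,\un_{k-1}\rangle|\gtrsim h_{k+1}-\ell_k-v_k=\ell_k-v_k-u_k .
\end{equation}

By Lemma \ref{i:lemma:plane}, we can write $\uw_k=\alpha\uy_{k-2}+\beta\uy_{k-3}$ with $\alpha,\beta\in\bQ$. Since $k-1$ is regular, $\uy_{k-3}$ belongs to $V_{k-1}$. Thus $\langle\uw_k,\un_{k-1}\rangle=\alpha\langle\uy_{k-2},\un_{k-1}\rangle$. By \eqref{eq:scalar}, we have $|\langle\uy_{k-2},\un_{k-1}\rangle|\ll e^{v_{k-1}-\ell_{k-2}}$. By \eqref{eq:basic}, \eqref{i:eq:wedge} and \eqref{i:eq:w}, we also have
\[
 |\alpha|=\frac{\|\uw_k\wedge\uy_{k-3}\|}{\|\uy_{k-2}\wedge\uy_{k-3}\|}
 \ll e^{-h_{k-2}}\big(e^{s_k}+e^{h_{k-3}+\ell_{k-3}-u_k}\big).
\]
Comparing with \eqref{i:eq:lower}, we find that one of the two inequalities
\begin{align}
\label{i:eq:A}
 \ell_k-v_k&\lesssim v_{k-1}-h_{k-2}-\ell_{k-2}+h_{k-3}+\ell_{k-3},\\
\label{i:eq:B}
 \ell_k-v_k-u_k&\lesssim v_{k-1}-h_{k-2}-\ell_{k-2}+s_k
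\end{align}
holds for infinitely many of these $k$.

By \eqref{i:eq:basic}, we have $h_{k-3}+\ell_{k-3}\lesssim v_{k-4}+v_{k-3}+\ell_{k-3}\lesssim v_{k-4}+h_{k-2}$. So \eqref{i:eq:A} implies that
\[
 (g-1)v_k\lesssim v_{k-1}-gv_{k-2}+v_{k-4}\lesssim v_{k-1}-v_{k-2}\lesssim(2-g)v_{k-1}\lesssim(2-g)v_k,
\]
which is impossible as $g>3/2$.

In \eqref{i:eq:B}, the left hand side is $\gtrsim(g-1)v_k-v_{k-2}$ by \eqref{i:eq:irreg}. On the right hand side, we have $h_{k-2}+\ell_{k-2}\gtrsim2gv_{k-2}$, while \eqref{i:eq:s} and \eqref{i:eq:irreg} give
\[
 s_k\lesssim2v_{k-1}+(2+g-2g^2)v_k+gv_{k-2}.
\]
So \eqref{i:eq:B} implies that
\[
 (2g^2-3)v_k\lesssim3v_{k-1}-(g-1)v_{k-2}\lesssim\big(3-(g-1)^2\big)v_{k-1}\lesssim1.74\,v_k .
\]
This is impossible too, as $2g^2-3>1.81$.
\end{proof}

By the last two lemmas, $\uw_k$ is a non-zero rational multiple of $\uy_{k-2}$ for all large $k$. As $\psi(\uy_k,\uw_k)=\varphi(\uy_k)^2\uy_{k+1}$, the point $\uy_{k+1}$ is then a rational multiple of $\psi(\uy_k,\uy_{k-2})$. So the limit $\Xi$ is determined by three consecutive points $\uy_k$ of large index. There are only countably many triples of integer points, and this proves Theorem \ref{proj:thm}(i).

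\section{Proof of the second part of the main theorem}
\label{sec:ii}

From now on, we assume that $\varphi$ is the diagonal form \eqref{eq:diag}. We start with a formula for the exponent.

\begin{lemma}
\label{ii:lemma:exponent}
Let $\uXi=(1,\xi_1,\xi_2)$ be a zero of $\varphi$, and let $(\uu_k)$ be a sequence of primitive points of $\bZ^3$, any three consecutive of which are linearly independent. Suppose that, for large $k$, their first coordinates $U_k$ are positive and increasing, and that $L_k=L(\uu_k)$ decreases to $0$. Let $Z_k$ be the height of the plane $V_k$ spanned by $\uu_k$ and $\uu_{k+1}$, and suppose that
\[
 \mu:=\limsup_{k\to\infty}\frac{\log Z_k}{\log(1/L_k)}<1 .
\]
Then $\Xi=(1:\xi_1:\xi_2)$ belongs to $\Cli$, and $\lambda(\Xi)=1/(1+\mu)$.
\end{lemma}

\begin{proof}
If $\un\in\bZ^3$ is orthogonal to $\uXi$, the integers $\langle\uu_k,\un\rangle=\cO(L_k)$ vanish for all large $k$, and so $\un=0$. Thus $\Xi\in\Cli$. By \eqref{eq:basic} and \eqref{eq:height}, we have $Z_k\ll U_{k+1}L_k$ and $U_k\ll Z_{k-1}Z_k$. We also have $Z_kL_k\to0$.

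Let $\mu<\nu<1$ and $\lambda=1/(1+\nu)$. For large $X$, choose $k$ with $U_k\le X<U_{k+1}$. We look for a non-zero integer point $\ux$ with $|x_0|\le X$ and $L(\ux)\ll X^{-\lambda}$. If $L_k\le X^{-\lambda}$, we take $\ux=\uu_k$. Otherwise, we have $Z_k\le L_k^{-\nu}\le X^{1-\lambda}$. The lattice $V_k\cap\bZ^3$ has covolume $\asymp Z_k$ in $V_k$. By Minkowski's theorem, it contains a point $\ux\neq0$ with
\[
 |x_0|\le X \et \|\ux-(x_0/U_{k+1})\uu_{k+1}\|\ll Z_k/X .
\]
Then $L(\ux)\ll X^{-\lambda}+L_{k+1}$. This suffices, because $X\ll Z_kZ_{k+1}\le L_{k+1}^{-2\nu}\le L_{k+1}^{-1/\lambda}$. Hence $\lambda(\Xi)\ge1/(1+\mu)$.

Now let $-1<\nu<\mu$, and let $k$ be a large index with $Z_k\ge L_k^{-\nu}$. Put $X=\delta Z_k/L_k$ for a small constant $\delta>0$. Suppose that a non-zero $\ux\in\bZ^3$ has $|x_0|\le X$ and $L(\ux)<L_k$. Since $X\ll U_{k+1}$, its scalar product with a primitive normal vector to $V_k$ is $\cO(Z_kL_k)$ by \eqref{eq:scalar}. So $\ux\in V_k$. Moreover
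\[
 \|\ux\wedge\uu_k\|\ll(X+U_k)L_k\ll(\delta+Z_{k-1}L_{k-1})Z_k .
\]
If $\delta$ is small and $k$ is large, then $\|\ux\wedge\uu_k\|<Z_k$. Thus $\ux$ is an integer multiple of $\uu_k$, contradicting $L(\ux)<L_k$. So there is no such $\ux$. As $L_k\ge(X/\delta)^{-1/(1+\nu)}$, we conclude that $\lambda(\Xi)\le1/(1+\nu)$.
\end{proof}

We now describe the construction. Let $R$ be $\bZ$ or, for use in the next section, $\bZ[1/p]$ with $p$ prime. An \emph{initial triple} consists of linearly independent points $\uy_0,\uy_1,\uy_2\in R^3$ with $\varphi(\uy_j)=1$, whose first coordinates satisfy $Y_0>0$, $Y_1\ge2Y_0$ and $Y_2\ge2Y_1$. Let $n_0\ge4$ be an integer, and let $S$ be any subset of $Q(n_0)=\{n^2\,;\,n\ge n_0\}$. For $k\ge2$, we define
\[
 \uy_{k+1}=\psi(\uy_k,\uy_{\sigma(k)})
 \quad\text{where}\quad
 \sigma(k)=\begin{cases}k-2&\text{if $k\notin S$,}\\ k-6&\text{if $k\in S$.}\end{cases}
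\]
The choice $R=\bZ$, $S=\emptyset$ gives the recurrence of \cite[\S5]{Rconic}. By \eqref{eq:psi}, we have $\varphi(\uy_k)=1$ for all $k$. Putting $t_k=\Phi(\uy_k,\uy_{k+1})$, we deduce that
\begin{equation}
\label{ii:eq:rec}
 t_k=\Phi(\uy_k,\uy_{\sigma(k)}) \et \uy_{k+1}=t_k\uy_k-\uy_{\sigma(k)} \qquad(k\ge2).
\end{equation}
Let $Y_k$ be the first coordinate of $\uy_k$, which will be seen to be positive. We set
\[
 \by_k=Y_k^{-1}\uy_k,\quad \uz_k=\uy_k\wedge\uy_{k+1},\quad h_k=\log Y_k,\quad \rho_k=h_{k+1}-h_k,
\]
and $\kappa_k=Y_k^2\|\by_{k+1}-\by_k\|$. For $k\ge2$, we denote by $k'$ the largest element of $S\cup\{1\}$ which is less than $k$.

\begin{lemma}
\label{ii:lemma:est}
The numbers $Y_k$ and $t_k$ are positive, and $\by_k$ converges to a zero $\uXi_S$ of $\varphi$. With $L$ defined in terms of $\uXi_S$, we have, for $k\ge2$,
\begin{gather}
\label{ii:eq:h}
 \rho_k\ge\rho_{k-1}+\rho_{k-2},\qquad h_{k+1}=2h_k-h_{\sigma(k)}+\cO(Y_{\sigma(k)}^{-2}),\\
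\label{ii:eq:size}
 L(\uy_k)\asymp Y_k^{-1},\qquad \|\uz_k\|\asymp t_k\asymp e^{\rho_k}.
\end{gather}
The implied constants depend only on $\varphi$ and on an upper bound for $\|\by_0\|$, $\kappa_0$ and $\kappa_1$.
\end{lemma}

\begin{proof}
If $Y_j$ and $Y_k$ are positive, expanding $\varphi(\by_k-\by_j)$ gives
\[
 \Phi(\uy_k,\uy_j)=Y_k/Y_j+Y_j/Y_k-Y_jY_k\,\varphi(\by_k-\by_j).
\]
The point $\by_k-\by_j$ has first coordinate $0$, so $\varphi(\by_k-\by_j)\le0$ and $\Phi(\uy_k,\uy_j)>0$. For $j=\sigma(k)$, we deduce from \eqref{ii:eq:rec} that
\begin{equation}
\label{ii:eq:key}
 Y_{k+1}=\frac{Y_k^2}{Y_j}\big(1-Y_j^2\varphi(\by_k-\by_j)\big),
 \qquad
 \by_{k+1}-\by_k=\frac{Y_j}{Y_{k+1}}(\by_k-\by_j).
\end{equation}
By induction, we get $Y_{k+1}\ge Y_k^2/Y_j>0$ and $\rho_k\ge\rho_{k-1}+\rho_{k-2}\ge\log4$. Then
\[
 \kappa_k\le Y_j^2\|\by_k-\by_j\|\le\sum_{i=j}^{k-1}\frac{Y_j^2}{Y_i^2}\,\kappa_i
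 \le(1+2e^{-2\rho_j})\max_{i<k}\kappa_i .
\]
The product $\prod_{k\ge2}(1+2e^{-2\rho_{\sigma(k)}})$ is bounded by an absolute constant, so $\kappa_k\ll1$. Thus $\|\by_k-\by_i\|\ll Y_i^{-2}$ for all $i<k$, and $\by_k$ converges. Its limit is a zero of $\varphi$ because $\varphi(\by_k)=Y_k^{-2}$.

Now \eqref{ii:eq:h} follows from \eqref{ii:eq:key}. We also obtain $L(\uy_k)\ll Y_k^{-1}$ and $\|\uz_k\|\ll Y_{k+1}/Y_k$, while $t_k=(Y_{k+1}+Y_{\sigma(k)})/Y_k\asymp e^{\rho_k}$ and $t_k\ge4$. The lower bound for $L(\uy_k)$ comes from $1=\varphi(\uy_k)\ll Y_kL(\uy_k)$. The lower bound for $\|\uz_k\|$ comes from the fact that
\begin{equation}
\label{ii:eq:gram}
 t_k^2-4=\Phi(\uy_k,\uy_{k+1})^2-4\varphi(\uy_k)\varphi(\uy_{k+1})
\end{equation}
is the value at $\uz_k$ of a quadratic form with integer coefficients depending only on $\varphi$.
\end{proof}

The next lemma is the key to the construction. It shows that $\uz_k$ has a large content when $k\in S$. We put $\Delta_k=\det(\uy_{k-1},\uy_k,\uy_{k+1})$, and we denote by $D_k$ a gcd in $R$ of the coordinates of $\uz_k$.

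\begin{lemma}
\label{ii:lemma:alg}
We have $\Delta_k\neq0$ for each $k\ge1$. If $k\ge2$ and $k\notin S$, then $\Delta_k=-\Delta_{k-1}$. If $k\in S$, then $D_k=t_{k-2}d_k$ where $d_k\in R$ divides $t_j\Delta_{k'}$ for some $j\le k'+1$.
\end{lemma}

\begin{proof}
The formula for $k\notin S$ is clear from \eqref{ii:eq:rec}. Let $k\in S$, so that $k-k'\ge9$. For $k'+2\le j<k$, we find
\begin{equation}
\label{ii:eq:t}
 t_j=\Phi(t_{j-1}\uy_{j-1}-\uy_{j-3},\,\uy_{j-2})=t_{j-1}t_{j-2}-t_{j-3}.
\end{equation}
We also have
\begin{gather*}
 \uy_k=t_{k-1}\uy_{k-1}-\uy_{k-3},\qquad
 \uy_{k-1}=t_{k-2}\uy_{k-2}-\uy_{k-4},\\
 \uy_{k-3}=t_{k-4}\uy_{k-4}-\uy_{k-6}.
\end{gather*}
Together with $t_{k-1}+t_{k-4}=t_{k-2}t_{k-3}$, these three relations give
\[
 \uy_k-\uy_{k-6}=t_{k-2}(t_{k-1}\uy_{k-2}-t_{k-3}\uy_{k-4}).
\]
So $\uy_k\equiv\uy_{k-6}$ modulo $t_{k-2}$, and
\[
 \uz_k=\uy_{k-6}\wedge\uy_k=t_{k-2}\,\uy_{k-6}\wedge(t_{k-1}\uy_{k-2}-t_{k-3}\uy_{k-4}).
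\]
Hence $D_k=t_{k-2}d_k$ with $d_k\in R$. The same relations yield
\begin{equation}
\label{ii:eq:dets}
\begin{aligned}
 \langle\uz_k,\uy_{k-2}\rangle&=-t_{k-2}t_{k-3}\det(\uy_{k-6},\uy_{k-4},\uy_{k-2})=-t_{k-2}t_{k-3}\Delta_{k-3},\\
 \Delta_k=\langle\uz_k,\uy_{k-1}\rangle&=t_{k-4}\det(\uy_{k-4},\uy_k,\uy_{k-1})=-t_{k-2}t_{k-4}\Delta_{k-1}.
\end{aligned}
\end{equation}
It follows by induction that no $\Delta_k$ vanishes. As $\Delta_{k-3}=\Delta_{k-1}=\pm\Delta_{k'}$, it also follows that $d_k$ divides $t\Delta_{k'}$ for each $t$ in the ideal $(t_{k-4},t_{k-3})$ of $R$.

For $k'+2\le j\le k-2$, the relation \eqref{ii:eq:t} at $j+1$ and at $j$ shows that the ideal $(t_j,t_{j+1})$ contains $(t_{j-3},t_{j-2})$. Descending from $j=k-4$, we conclude that $(t_{k-4},t_{k-3})$ contains $t_j$ for some $j\le k'+1$.
\end{proof}

\begin{lemma}
\label{ii:lemma:growth}
If $S=\emptyset$, then $\rho_k/h_k\to1/\gamma$. If $S$ is infinite, then $0.6\le\rho_k/h_k\le0.7$ for each large $k\notin S$, while
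\[
 \rho_k/h_k\to4\gamma^{-3} \et \rho_{k-2}/h_k\to\gamma^{-3}
\]
as $k$ goes to infinity in $S$.
\end{lemma}

\begin{proof}
For $k'<j<k$, the estimate \eqref{ii:eq:h} gives $\rho_j/\rho_{j-1}=1+\rho_{j-2}/\rho_{j-1}+\cO(1/\rho_{j-1})$. So, when $k-k'\to\infty$, we have $\rho_{k-i}/\rho_{k-i-1}\to\gamma$ for each fixed $i\ge1$. Since $h_k=h_0+\rho_0+\cdots+\rho_{k-1}$, and since $\rho_j\ge2\rho_{j-2}$ for $j\ge3$, this implies that $h_{k-i}/h_k\to\gamma^{-i}$ for each fixed $i\ge1$. The case $S=\emptyset$ follows. So do the two limits along $S$, because $1-\gamma^{-6}=4\gamma^{-3}$ and $\gamma^{-1}-\gamma^{-2}=\gamma^{-3}$.

Put $q_j=h_{j+1}/h_j$. For $j\notin S$, we have $q_j=2-1/(q_{j-1}q_{j-2})+o(1)$. As $k$ goes to infinity in $S$, we have $q_{k-1}\to\gamma$ and $q_k\to2-\gamma^{-6}$. Hence $q_{k+1}\to1.682\dots$ and $q_{k+2}\to1.694\dots$. The function $2-1/(xy)$ maps $[1.6,1.7]^2$ into $[1.609,1.654]$. So $q_j\in[1.6,1.7]$ for each large $j\notin S$.
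\end{proof}

Initial triples are obtained from Pell equations, as in \cite[\S5]{Rconic}. Fix positive integers $r,s$ with $r^2-cs^2=1$, and a unit $\eta>1$ of $\bZ[\sqrt b]$ of norm $1$. For each $\alpha=x+y\sqrt b\in\bQ(\sqrt b)$ of norm $1$, the form $\varphi$ takes the value $1$ at the points
\begin{equation}
\label{ii:eq:seed}
 \uy(\alpha)=(x,y,0) \et \uy^*(\alpha)=(rx,ry,s).
\end{equation}
Then $\uy(\eta),\uy(\eta^2),\uy^*(\eta^4)$ is an initial triple in $\bZ^3$. So the following result proves Theorem \ref{proj:thm}(ii).

\begin{prop}
\label{ii:prop}
Fix an initial triple in $\bZ^3$. For each infinite $S\subseteq Q(n_0)$, the class $\Xi_S$ of $\uXi_S$ belongs to $\Cli$ and has $\lambda(\Xi_S)=\lambda_*$. If $n_0$ is large enough, distinct sets $S$ give distinct points $\Xi_S$.
\end{prop}

\begin{proof}
The points $\uy_k$ are primitive since $\varphi(\uy_k)=1$. We apply Lemma \ref{ii:lemma:exponent} to them. We have $Z_k=\|\uz_k\|/|D_k|$ and $\log(1/L_k)=h_k+\cO(1)$. For large $k\notin S$, the preceding lemmas give
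\[
 \log Z_k\le\rho_k+\cO(1)\le0.7\,h_k+\cO(1).
\]
As $k$ goes to infinity in $S$, the gap $k-k'$ tends to infinity. Thus $\log|d_k|\ll h_{k'+2}=o(h_k)$, and
\[
 \log Z_k=\rho_k-\rho_{k-2}+o(h_k)=(3\gamma^{-3}+o(1))h_k .
\]
Since $3\gamma^{-3}=0.708\dots$, we get $\mu=3\gamma^{-3}$. This proves the first assertion.

Let $S\neq\tilde S$, and let $k$ be the least integer which belongs to only one of these sets, say to $S$. The corresponding sequences $(\uy_j)$ and $(\tilde\uy_j)$ agree for $j\le k$. By \eqref{ii:eq:dets}, the integer $\det(\uy_k,\uy_{k+1},\tilde\uy_{k+1})=-\langle\uz_k,\uy_{k-2}\rangle$ is not zero. By \eqref{ii:eq:h}, we have $Y_{k+1}\asymp Y_k^2/Y_{k-6}$ and $\tilde Y_{k+1}\asymp Y_k^2/Y_{k-2}$. If $\Xi_S=\Xi_{\tilde S}$, then \eqref{eq:basic} and \eqref{ii:eq:size} give
\[
 1\ll\frac{Y_{k+1}}{Y_k\tilde Y_{k+1}}\ll\frac{Y_{k-2}}{Y_kY_{k-6}}\le\frac1{Y_{k-6}}\ll2^{-k},
\]
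with constants independent of $S$ and $\tilde S$. This is impossible if $n_0$ is large.
\end{proof}

\section{Proof of the third part of the main theorem}
\label{sec:iii}

We keep the notation of Section \ref{sec:ii}. Choose an odd prime $p$, not dividing $br$, such that $b$ is a square modulo $p$. Put $R=\bZ[1/p]$, and fix an embedding of $\bQ(\sqrt b)$ into $\bQ_p$. Some power of the corresponding prime ideal has a generator $\varpi\in\bZ[\sqrt b]$. If $\varpi'$ is its conjugate, then $\pi=(\varpi'/\varpi)^2$ is a positive element of $R[\sqrt b]$ of norm $1$, with $|\pi|_p>1$.

For integers $m\ge1$ and $n$, put
\[
 \alpha=\pi^m\eta^n,\qquad M=\log|\alpha|_p=m\log|\pi|_p,\qquad N=\log\alpha .
\]
We can choose $m$ and $n$ so that $N$ is arbitrarily large and $M/N$ is arbitrarily close to any given positive number. Let $\beta$ be the power of $\eta$ with $\alpha\le\beta<\eta\alpha$. With the notation \eqref{ii:eq:seed}, we take
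\[
 \uy_0=\uy(\alpha),\qquad\uy_1=\uy(\alpha^2),\qquad\uy_2=\uy^*(\alpha^4\beta).
\]
For large $N$, this is an initial triple in $R^3$, with
\[
 \rho_0=N+\cO(1) \et \rho_1=3N+\cO(1).
\]
The points $\by_0,\by_1,\by_2$ differ from $(1,1/\sqrt b,0)$ by $\cO(\alpha^{-2})$, $\cO(\alpha^{-4})$ and $\cO(\alpha^{-4})$ respectively. So the constants in Lemma \ref{ii:lemma:est} do not depend on $m$, $n$ or $S$.

Put $a_k=\log|Y_k|_p$ and $\tau_k=a_{k+1}-a_k$. Then $(a_0,a_1,a_2)=(M,2M,4M)$. We denote by $\|\ \|_p$ the $p$-adic maximum norm.

\begin{lemma}
\label{iii:lemma:padic}
The sequence $(a_k)$ is increasing and, for $k\ge2$, we have
\[
 a_{k+1}=2a_k-a_{\sigma(k)},\qquad \|\uy_k\|_p=e^{a_k},\qquad\|\uz_k\|_p=|t_k|_p=e^{\tau_k}.
\]
\end{lemma}

\begin{proof}
The $p$-adic distances from $\by_0,\by_1,\by_2$ to $(1,1/\sqrt b,0)$ are at most $e^{-2M}$, $e^{-4M}$ and $e^{-4M}$. So the inequalities
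\[
 0<a_i<a_{i+1} \et \|\by_{i+1}-\by_i\|_p\le e^{-2a_i}
\]
hold for $i=0,1$. Suppose that they hold for all $i<k$, and put $j=\sigma(k)$. Then $\|\by_k-\by_j\|_p\le e^{-2a_j}$, and so $|Y_j^2\varphi(\by_k-\by_j)|_p<1$. By \eqref{ii:eq:key}, we get $a_{k+1}=2a_k-a_j$, and the inequalities hold for $i=k$.

It follows that $\|\by_k\|_p=1$, that $\|\uz_k\|_p\le e^{\tau_k}$, and that $|t_k|_p=|(Y_{k+1}+Y_j)/Y_k|_p=e^{\tau_k}$. Finally, \eqref{ii:eq:gram} gives $\|\uz_k\|_p^2\ge|t_k^2-4|_p=e^{2\tau_k}$.
\end{proof}

\begin{lemma}
\label{iii:lemma:theta}
Suppose that $N$ is large enough. Then $\tau_k/\rho_k$ has a limit $\theta(S)$ for each $S$, and
\begin{equation}
\label{iii:eq:theta}
 \theta(\emptyset)=\frac{(2+1/\gamma)M}{(3+1/\gamma)N+\cO(1)} .
\end{equation}
For fixed $m$ and $n$, and for $n_0$ large enough, the map $\theta$ is injective on the subsets of $Q(n_0)$ and takes its values in any prescribed neighborhood of $\theta(\emptyset)$.
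\end{lemma}

\begin{proof}
Put $\ur_k=(\rho_k,\tau_k)$. By \eqref{ii:eq:h} and Lemma \ref{iii:lemma:padic}, we have, for $k\ge2$,
\begin{equation}
\label{iii:eq:r}
 \ur_k=(f_k,0)+\begin{cases}\ur_{k-1}+\ur_{k-2}&\text{if $k\notin S$,}\\ 4\ur_{k-2}&\text{if $k\in S$,}\end{cases}
 \qquad\text{with}\quad|f_k|\ll Y_{\sigma(k)}^{-2}.
\end{equation}
For $k\in S$, this uses the fact that six consecutive terms of a Fibonacci recurrence add up to four times the fifth one.

The determinants $W_k=\rho_k\tau_{k-1}-\tau_k\rho_{k-1}$ satisfy $W_1=M(N+\cO(1))$. For $k\ge2$, the number $W_k-f_k\tau_{k-1}$ is $-W_{k-1}$ if $k\notin S$, and $-4W_{k-1}$ if $k\in S$. We have $\tau_{k-1}\le a_k\le2^kM$ and $\rho_k\gg\gamma^kN$, so $\sum_k|f_k|\tau_{k-1}\ll M$. Since $S$ has at most $\sqrt k$ elements up to $k$, we deduce that, for large $N$,
\[
 M\le|W_k|\ll4^{\sqrt k}MN\qquad(k\ge1).
\]
Therefore
\[
 \Big|\frac{\tau_k}{\rho_k}-\frac{\tau_{k-1}}{\rho_{k-1}}\Big|=\frac{|W_k|}{\rho_k\rho_{k-1}}\ll4^{\sqrt k}\gamma^{-2k}\frac MN,
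\]
and $\tau_k/\rho_k$ converges uniformly in $S$. For $k<n_0^2$, this ratio does not depend on $S$. So $\theta(S)\to\theta(\emptyset)$ uniformly as $n_0\to\infty$. When $S=\emptyset$, the recurrence \eqref{iii:eq:r} gives
\[
 \ur_k+\gamma^{-1}\ur_{k-1}=\gamma^{k-1}\big(\ur_1+\gamma^{-1}\ur_0+(\cO(1),0)\big),
\]
and \eqref{iii:eq:theta} follows.

It remains to prove injectivity. The constants may now depend on $m$ and $n$. Let $k$ be the least integer which belongs to only one of two sets $S$ and $\tilde S$, say to $S$. The two sequences share $\ur_{k-2}$ and $\ur_{k-1}$. For either of them and for $j\ge k-2$, we can write
\[
 \ur_j=A_j\ur_{k-1}+B_j\ur_{k-2}+(E_j,0),
\]
where the pairs $(A_j,B_j)$ start with $(0,1)$, $(1,0)$ and obey \eqref{iii:eq:r} without error term. By induction on $j$, we have
\[
 |E_j|\le(A_j+B_j)\sum_{i=k}^j|f_i|\ll(A_j+B_j)Y_{k-6}^{-2}.
\]
For $\tilde S$, the pairs of index $k-1$ and $k$ are $(1,0)$ and $(1,1)$, so $B_j\le A_j$ for all $j\ge k$. For $S$, the pairs of index $k$ and $k+1$ are $(0,4)$ and $(1,4)$, so $B_j\ge4A_j$ for all $j\ge k$. Taking limit points of $B_j/(A_j+B_j)$, we find $x\in[4/5,1]$ and $\tilde x\in[0,1/2]$ such that $\theta(S)$ and $\theta(\tilde S)$ differ by $\cO(Y_{k-6}^{-2})$ from $F(x)$ and $F(\tilde x)$ respectively, where
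\[
 F(x)=\frac{(1-x)\tau_{k-1}+x\tau_{k-2}}{(1-x)\rho_{k-1}+x\rho_{k-2}} .
\]
Since $\rho_{k-2}\le\rho_{k-1}\le h_k\ll h_{k-6}$, we have
\[
 |F(x)-F(\tilde x)|\ge|x-\tilde x|\,|W_{k-1}|\,\rho_{k-1}^{-2}\gg(\log Y_{k-6})^{-2}.
\]
So $\theta(S)\neq\theta(\tilde S)$ if $n_0$ is large enough.
\end{proof}

\begin{prop}
\label{iii:prop}
Let $S$ be empty or infinite, and suppose that $\theta=\theta(S)<1$. Put
\[
 \mu=\frac{1+\theta}{1-\theta}\,\mu_0
 \quad\text{where}\quad
 \mu_0=\begin{cases}1/\gamma&\text{if $S=\emptyset$,}\\ 3\gamma^{-3}&\text{if $S$ is infinite.}\end{cases}
\]
If $\mu<1$, then $\Xi_S\in\Cli$ and $\lambda(\Xi_S)=1/(1+\mu)$.
\end{prop}

\begin{proof}
By Lemma \ref{iii:lemma:padic}, the point $\uu_k=e^{a_k}\uy_k$ has integer coordinates, not all divisible by $p$. It is primitive because $\varphi(\uu_k)$ is a power of $p$. We apply Lemma \ref{ii:lemma:exponent} to these points. Since $\tau_k/\rho_k\to\theta$, we have $a_k/h_k\to\theta$, and so
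\[
 \log(1/L_k)=h_k-a_k+\cO(1)=(1-\theta+o(1))h_k .
\]
By Lemma \ref{ii:lemma:growth}, the numbers $L_k$ eventually decrease to $0$.

For non-zero $x\in R$, let $|x|'=|x|\,|x|_p$ denote its part prime to $p$. Then $Z_k=\|\uz_k\|\,\|\uz_k\|_p/|D_k|'$. By \eqref{ii:eq:size} and Lemma \ref{iii:lemma:padic}, we obtain
\[
 \log Z_k=(1+\theta+o(1))\rho_k-\log|D_k|'
 \et
 \log|t_k|'=(1+\theta+o(1))\rho_k .
\]
We now use Lemmas \ref{ii:lemma:alg} and \ref{ii:lemma:growth}. If $S=\emptyset$, then $D_k$ divides $\Delta_k=\pm\Delta_1$, and so $h_k^{-1}\log Z_k\to(1+\theta)/\gamma$. Suppose that $S$ is infinite. For $k\notin S$, we have $h_k^{-1}\log Z_k\le0.7(1+\theta)+o(1)$. Along $S$, we have $\log|d_k|'\ll h_{k'+2}+a_{k'+2}=o(h_k)$, and so $h_k^{-1}\log Z_k\to3\gamma^{-3}(1+\theta)$. In both cases, the upper limit in Lemma \ref{ii:lemma:exponent} is $\mu$.
\end{proof}

We can now complete the proof of Theorem \ref{proj:thm}(iii). For fixed $\mu_0$, the number $1/(1+\mu)$ is a continuous decreasing function of $\theta\in(0,1)$. Its range is $(0,1/\gamma)$ if $\mu_0=1/\gamma$, and $(0,\lambda_*)$ if $\mu_0=3\gamma^{-3}$. Let $J$ be a non-empty open subinterval of $(1/2,1/\gamma)$ in the first case, or of $(1/2,\lambda_*)$ in the second. Its inverse image is a non-empty open interval $J'\subset(0,1)$ on which $\mu<1$. By \eqref{iii:eq:theta}, we can choose $m$ and $n$, with $N$ large, so that $\theta(\emptyset)\in J'$.

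In the first case, Proposition \ref{iii:prop} gives $\lambda(\Xi_\emptyset)\in J$, which proves the density. In the second case, we take $n_0$ so large that $\theta$ is injective on the subsets of $Q(n_0)$, with values in $J'$. The infinite subsets $S$ of $Q(n_0)$ then provide continuum many distinct exponents $\lambda(\Xi_S)$ in $J$.

\end{document}
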